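\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Equality in the log-concavity of non-pluripolar volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all cases of equality in the log-concavity inequality for closed positive $(1,1)$-currents of positive volume on a compact K\"ahler manifold. This solves Teissier's proportionality problem for currents with arbitrary singularities. We also prove a stability estimate with an absolute constant, and Bonnesen's inequality for currents on surfaces.
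\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n\ge 2$, and let $\cT(X)$ be the cone of closed positive $(1,1)$-currents on $X$. The mixed volume of $T_1,\ldots,T_n\in\cT(X)$ and the volume of $T\in\cT(X)$ are
$$
(T_1\cdot\ldots\cdot T_n)=\int_X\langle T_1\wedge\cdots\wedge T_n\rangle,
\qquad \vol(T)=(T^n),
$$
where $\langle\ \rangle$ is the non-pluripolar product of \cite{BEGZ}. Boucksom, Eyssidieux, Guedj and Zeriahi conjectured \cite[Conjecture 1.23]{BEGZ}, and Darvas, Di Nezza and Lu proved \cite[Theorem 6.1]{DDL2}, that
\begin{equation}\label{LC}
(T_1\cdot\ldots\cdot T_n)\ge \vol(T_1)^{\frac1n}\cdots\vol(T_n)^{\frac1n}.
\end{equation}
For nef divisors this is an inequality of Khovanskii and Teissier, and the problem of finding its cases of equality goes back to Teissier \cite{Te}. We solve this problem for currents.

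There are two ways of changing a current $T=\theta+dd^c\phi$, with $\theta$ a smooth closed form, which do not affect mixed volumes. We may replace $T$ by its non-pluripolar part $\langle T\rangle=\mathbf 1_{\{\phi>-\infty\}}T$. We may also replace $\phi$ by the envelope of its singularity type \cite{RWN},
$$
P[\phi]=\bigl(\sup\{\psi\in\PSH(X,\theta)\mid \psi\le 0,\ \psi\le\phi+O(1)\}\bigr)^*.
$$
We write $T\approx S$ if $T=\theta+dd^c\phi$ and $S=\theta+dd^c\psi$ are cohomologous and $P[\phi]=P[\psi]$. We call two currents $T$ and $S$ of positive volume \emph{homothetic} if $\langle T\rangle\approx c\langle S\rangle$ for some $c>0$.

\begin{Theorem}\label{A}
Let $T_1,\ldots,T_n\in\cT(X)$ have positive volume. Then equality holds in (\ref{LC}) if and only if $T_1,\ldots,T_n$ are pairwise homothetic.
\end{Theorem}

For currents with minimal singularities in big classes, homothety means that the positive parts of the divisorial Zariski decompositions of the classes are proportional. Teissier's problem was solved for nef and big divisors by Boucksom, Favre and Jonsson \cite{BFJ} in characteristic zero and by Cutkosky \cite{C1} over any field. Fu and Xiao \cite{FX} solved it for nef and big classes on K\"ahler manifolds. Big divisors were treated by Lehmann and Xiao \cite{LX} and, over any field, by Cutkosky \cite{C2}. For nef b-divisors see Dang and Favre \cite{DF}.

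These results concern objects which are described by classes on birational models of $X$. The volume of a general current is not determined by its class and its Lelong numbers on such models, and neither is the occurrence of equality (Example \ref{Ex1}). The relation between currents and b-divisors is studied by Xia \cite{X}. To our knowledge, equality in (\ref{LC}) had not been characterized for general currents, even on projective surfaces.

For two currents $T$ and $S$, put $s_i=(T^i\cdot S^{n-i})$ for $0\le i\le n$.

\begin{Theorem}[Minkowski equalities for currents]\label{B}
If $T,S\in\cT(X)$ have positive volume, then the following conditions are equivalent.
\begin{enumerate}
\item[1)] $s_i^2=s_{i-1}s_{i+1}$ for all $i$ with $0<i<n$.
\item[2)] $s_is_{n-i}=s_0s_n$ for some $i$ with $0<i<n$.
\item[3)] $s_i^n=s_0^{n-i}s_n^i$ for some $i$ with $0<i<n$.
\item[4)] $\vol(T+S)^{\frac1n}=\vol(T)^{\frac1n}+\vol(S)^{\frac1n}$.
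\item[5)] $T$ and $S$ are homothetic.
\end{enumerate}
\end{Theorem}

Equality 4) for currents of volume zero is discussed in Remark \ref{Zero}.

We obtain these theorems from a quantitative statement. To a current $T=\theta+dd^c\phi$ of positive volume we attach the compact convex set
$$
\cK(T)=\{\theta+dd^c\psi\mid \psi\in\PSH(X,\theta),\ \psi\le P[\phi]+O(1)\}.
$$
If $S$ and $T$ have positive volume, the \emph{inradius} and the \emph{outradius} of $S$ relative to $T$ are
$$
r(S;T)=\max\{t\ge0\mid S'\ge t\langle T\rangle\text{ for some }S'\in\cK(\langle S\rangle)\},
\qquad R(S;T)=\frac1{r(T;S)}.
$$
They correspond to the radii of divisors considered in \cite{Te}, \cite{BFJ} and \cite{C2}. We always have $r(S;T)^n\le\vol(S)/\vol(T)$.

\begin{Theorem}[Stability]\label{C}
Let $T_1,\ldots,T_n\in\cT(X)$ have volume $1$, and write $(T_1\cdot\ldots\cdot T_n)=1+\delta$. Then for all $i$ and $j$,
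$$
r(T_j;T_i)\ge 1-7\,\delta^{\frac1{n+1}}.
$$
\end{Theorem}

The exponent $\frac1{n+1}$ also occurs in Groemer's stability theorem for convex bodies \cite{Gr}. No exponent larger than $\frac1n$ is possible (Example \ref{Ex2}). For nef and big divisors the exponent $\frac1n$ comes from the Diskant inequality \cite[Theorem F]{BFJ}. For arbitrary currents we obtain it only when $n=2$, in the following form.

\begin{Theorem}[Bonnesen inequality for currents]\label{D}
Let $n=2$, let $T,S\in\cT(X)$ have positive volume, and put $\Delta=(T\cdot S)^2-\vol(T)\vol(S)$. Then
$$
\frac{(T\cdot S)-\sqrt\Delta}{\vol(T)}\le r(S;T)\le R(S;T)\le\frac{(T\cdot S)+\sqrt\Delta}{\vol(T)}.
$$
\end{Theorem}

For divisors on surfaces, inequalities of this form are due to Teissier \cite{Te}.

Proportionality is also deduced from a bound on the inradius in \cite{BFJ}, \cite{LX} and \cite{C2}, where the bound rests on the differentiability of the volume. Here we bound the inradius by comparing the support functions of the sets $\cK(T)$. As in \cite{FX} and \cite{DDL2}, Monge--Amp\`ere equations reduce the problem to a pointwise inequality. A pointwise inequality only sees the absolutely continuous part of a current, and our potentials may be unbounded on every open set. The main step, in Section \ref{SecApprox}, is to move almost all of the relevant mass into the absolutely continuous part without changing the singularity type.

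The Hahn--Banach method of Section \ref{SecSupp} goes back to Sullivan and Lamari \cite{La}. It was combined with Monge--Amp\`ere equations by Chiose, Xiao and Popovici (see \cite{Po}). Its use to impose a nonlinear lower bound on the absolutely continuous part of a current appears in Tosatti's proof of the transcendental Morse inequality \cite{To}.

\section{Preliminaries}

For forms, ``positive'' means semipositive and ``strictly positive'' means positive definite. A \emph{test form} will be a continuous strictly positive $(n-1,n-1)$-form on $X$, not necessarily closed. We refer to \cite{GZ} for the theory of Bedford and Taylor.

\subsection{Non-pluripolar products}
We use the following properties from \cite[Section 1]{BEGZ}. The non-pluripolar product of elements of $\cT(X)$ is a closed positive current with no mass on pluripolar sets. It is symmetric, and it is additive and positively homogeneous in each factor. It is local in the plurifine topology. In particular, if $u$ and $v$ are psh, then on the set $\{u>v\}$ we have $dd^c\max(u,v)=dd^cu$, and we may replace $\max(u,v)$ by $u$ in non-pluripolar products. We call this property \emph{locality}.

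We say that $\theta+dd^c\psi$ is more singular than $\theta+dd^c\phi$ if $\psi\le\phi+O(1)$.

\begin{Theorem}\label{Known}
Let $T=\theta+dd^c\phi\in\cT(X)$.
\begin{enumerate}
\item[1)] Mixed volumes do not increase when $T$ is replaced by a more singular current in its class.
\item[2)] Mixed volumes do not change when $\phi$ is replaced by $P[\phi]$.
\item[3)] If $\vol(T)>0$, then $P[P[\phi]]=P[\phi]$.
\item[4)] If $f\ge0$ is a bounded Borel function and $\int_Xf\omega^n=\vol(T)>0$, then there is $T'\in\cK(T)$ with $\langle (T')^n\rangle=f\omega^n$.
\end{enumerate}
\end{Theorem}

Statement 1) is \cite[Theorem 1.1]{DDL1}, which extends \cite{WN}. Statements 2) and 3) are given by \cite[Proposition 3.1 and Theorem 3.12]{DDL1}, and 4) by \cite[Theorem A]{DDL2}.

\begin{Lemma}\label{NP}
Mixed volumes do not change when $T$ is replaced by $\langle T\rangle$, and $\langle\langle T\rangle\rangle=\langle T\rangle$.
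\end{Lemma}

\begin{proof}
The current $Z=T-\langle T\rangle$ is closed, positive and carried by a pluripolar set. Hence $\langle Z\rangle=0$, which gives the second statement. Let $T_i=\theta_i+dd^c\phi_i\in\cT(X)$, and choose $a>0$ with $\theta_i\le a\omega$ for all $i$. The current $T_i+(a\omega-\theta_i)$ is more singular than $a\omega$. By additivity and 1) of Theorem \ref{Known},
$$
(Z\cdot T_2\cdot\ldots\cdot T_n)\le a^{n-1}\int_X\langle Z\rangle\wedge\omega^{n-1}=0.
$$
The first statement follows.
\end{proof}

\subsection{The convex set of a current}
Let $T=\theta+dd^c\phi$ have positive volume. The set $\cK(T)$ contains $T$, does not depend on the choice of $\theta$, and satisfies $\cK(cT)=c\,\cK(T)$ for $c>0$. Let $\cK^\circ(T)$ be the subset where $\psi-P[\phi]$ is bounded. By Theorem \ref{Known}, mixed volumes do not increase when $T$ is replaced by an element of $\cK(T)$, and they do not change when $T$ is replaced by an element of $\cK^\circ(T)$.

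We give the real $(1,1)$-currents of order zero the weak topology, as the dual of the space of continuous real $(n-1,n-1)$-forms.

\begin{Lemma}\label{Body}
Let $T,S\in\cT(X)$ have positive volume.
\begin{enumerate}
\item[1)] $\cK(T)$ is convex and compact, and $\cK^\circ(T)$ is dense in it.
\item[2)] $T\approx S$ if and only if $T\in\cK(S)$ and $S\in\cK(T)$.
\item[3)] If $T=\langle T\rangle$, then $T'=\langle T'\rangle$ for all $T'\in\cK^\circ(T)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\theta+dd^c\psi\in\cK(T)$ and $\sup_X\psi=0$, then
$$
\psi\le P[\psi]\le P[P[\phi]]=P[\phi].
$$
This proves 2). It also shows that $\cK(T)$ is the image of the $L^1$-compact set of $\theta$-psh functions $\psi\le P[\phi]$ with $\sup_X\psi=0$. Convexity is clear. Density holds because $\max(\psi,P[\phi]-C)$ decreases to $\psi$ as $C\to\infty$. In 3) we have
$$
\int_X\langle T'\rangle\wedge\omega^{n-1}=\int_X\langle T\rangle\wedge\omega^{n-1}
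=\int_XT\wedge\omega^{n-1}=\int_XT'\wedge\omega^{n-1},
$$
so the positive current $T'-\langle T'\rangle$ is zero.
\end{proof}

If $S'\in\cK(\langle S\rangle)$ and $S'\ge t\langle T\rangle$, then $S'-t\langle T\rangle\in\cT(X)$, and so $t^n\vol(T)\le\vol(S')\le\vol(S)$. This is the bound on $r(S;T)$ stated in the introduction. The maximum defining $r(S;T)$ is attained, by compactness.

\subsection{Hermitian forms}\label{SubHerm}
In this subsection we work at a point, and identify forms of top degree with numbers. For positive $(1,1)$-forms $B,C_1,\ldots,C_n$, Alexandrov's inequalities for mixed discriminants (see \cite{Sc}, \cite{Ga}) give
\begin{equation}\label{Alex}
(C_1\wedge\cdots\wedge C_n)^n\ge\prod_{i=1}^nC_i^n,\qquad
(B\wedge C_1\wedge\cdots\wedge C_{n-1})^{n-1}\ge\prod_{i=1}^{n-1}B\wedge C_i^{n-1}.
\end{equation}
For a positive $(n-1,n-1)$-form $\sigma$, let $\cP(\sigma)$ be the set of positive $(1,1)$-forms $A$ with $A^{n-1}\ge\sigma$. This means that $B\wedge A^{n-1}\ge B\wedge\sigma$ for all $B\ge0$. By (\ref{Alex}), the function $A\mapsto(B\wedge A^{n-1})^{1/(n-1)}$ is concave. Thus $\cP(\sigma)$ is closed, convex, and stable under addition of positive forms.

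A strictly positive $(n-1,n-1)$-form is equal to $\gamma^{n-1}$ for a unique strictly positive $(1,1)$-form $\gamma$, which depends continuously on it \cite{Mi}.

\begin{Lemma}\label{Point}
Let $A,B_2,\ldots,B_n$ be positive $(1,1)$-forms with $B_i^n\ge A^n$ for all $i$. Suppose that $m>0$ and $0\le\sigma\le mA^{n-1}$. Then
$$
(n-1)(A\wedge B_2\wedge\cdots\wedge B_n-A^n)+\sigma\wedge B_2\ge\Bigl(1-\frac{nm}2\Bigr)\sigma\wedge A.
$$
\end{Lemma}

\begin{proof}
If $A^n=0$, then $\sigma\wedge A=0$ and the inequality is clear. Otherwise choose a basis in which $A$ is the identity matrix $I$, and normalize $A^n=1$. There is a positive semidefinite matrix $\Sigma$ with $\sigma\wedge B=\frac1n\operatorname{tr}(\Sigma B)$ for all $B$. Put
$$
D=A\wedge B_2\wedge\cdots\wedge B_n,\qquad x=A^{n-1}\wedge B_2,\qquad y=\sigma\wedge A.
$$
Then $0\le y\le m$. By (\ref{Alex}), $x\ge1$ and $D^{n-1}\ge x\prod_{i\ge3}B_2\wedge B_i^{n-1}\ge x$. Hence
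$$
(n-1)(D-1)\ge(n-1)\log D\ge\log x.
$$
By the inequality of the arithmetic and geometric means,
$$
x+\sigma\wedge B_2=\tfrac1n\operatorname{tr}\bigl((I+\Sigma)B_2\bigr)\ge\det(I+\Sigma)^{\frac1n}\ge(1+ny)^{\frac1n}.
$$
Since $x\ge1$, we conclude that
$$
\log x+\sigma\wedge B_2\ge\log(x+\sigma\wedge B_2)\ge\frac1n\log(1+ny)\ge y-\frac{ny^2}2\ge\Bigl(1-\frac{nm}2\Bigr)y,
$$
and the lemma follows.
\end{proof}

\subsection{Absolutely continuous parts}
Let $Q$ be a positive $(1,1)$-current, not necessarily closed. Its absolutely continuous part $Q_\ac$ is a positive form with $L^1$ coefficients, and $Q\ge Q_\ac$. In a coordinate chart, let $\rho_j$ be a standard radial smoothing kernel supported in the ball of radius $1/j$. Then $Q*\rho_j\to Q_\ac$ almost everywhere. The next lemma is well known.

\begin{Lemma}\label{AC}
Let $T,T_1,\ldots,T_n\in\cT(X)$.
\begin{enumerate}
\item[1)] $\langle T_1\wedge\cdots\wedge T_n\rangle\ge (T_1)_\ac\wedge\cdots\wedge(T_n)_\ac$.
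\item[2)] If $\langle T^n\rangle\ge f\omega^n$ with $f\ge0$ bounded and Borel, then $T_\ac^n\ge f\omega^n$ almost everywhere.
\end{enumerate}
\end{Lemma}

\begin{proof}
We work in a chart. For bounded potentials, 1) follows by convolution from the Bedford--Taylor convergence theorem and Fatou's lemma. In general, apply this to the truncations $\max(u_i,-k)$ of local potentials $u_i$, use locality, and let $k\to\infty$.

For 2), write $T=dd^cu$ and $u_k=\max(u,-k)$. Then $(dd^cu_k)^n\ge\mathbf 1_{\{u>-k\}}f\omega^n$. If $\beta$ is a strictly positive $(1,1)$-form with constant coefficients, the mixed Monge--Amp\`ere inequality for bounded psh functions \cite{Di} gives
$$
dd^cu_k\wedge\beta^{n-1}\ge\mathbf 1_{\{u>-k\}}(f\omega^n)^{\frac1n}(\beta^n)^{\frac{n-1}n}.
$$
By locality, $T_\ac\wedge\beta^{n-1}\ge(f\omega^n)^{1/n}(\beta^n)^{(n-1)/n}$ almost everywhere. Divide by $(\beta^n)^{(n-1)/n}$ and take the infimum over a countable dense set of forms $\beta$. The infimum of the left side is $(T_\ac^n)^{1/n}$.
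\end{proof}

For a test form $\sigma$, let $\cD(\sigma)$ be the set of positive $(1,1)$-currents $Q$ such that $Q_\ac^{n-1}\ge\sigma$ almost everywhere. It is convex and stable under addition of positive currents.

\begin{Lemma}\label{Conv}
Let $\sigma$ be a test form.
\begin{enumerate}
\item[1)] Let $F$ be a compact subset of a chart and let $0<t<1$. There is $j_0$ such that $(Q*\rho_j)^{n-1}\ge t\sigma$ on $F$ for all $j\ge j_0$ and all $Q\in\cD(\sigma)$.
\item[2)] $\cD(\sigma)$ is weakly closed.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $j_0$ so that $\sigma(z')\ge t\sigma(z)$ whenever $z\in F$ and $|z-z'|\le1/j_0$. For almost all such $z'$, the form $Q_\ac(z')$ lies in the closed convex set $\cP(t\sigma(z))$. Hence so does the average $(Q_\ac*\rho_j)(z)$, and so does the larger form $(Q*\rho_j)(z)$. This proves 1). The inequalities in 1) pass to the weak closure of $\cD(\sigma)$. Letting $j\to\infty$ and then $t\to1$ gives 2).
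\end{proof}

\subsection{Capacity}\label{SubCap}
Let $U\subset\mathbb C^n$ be a ball and let $\Capa$ be the Monge--Amp\`ere capacity relative to $U$. We need two facts from \cite{BT}. First, a psh function is quasi-continuous: its restriction to the complement of a suitable open set of arbitrarily small capacity is continuous. Second, the relative extremal function $w$ of an open set $N\Subset U$ is psh and satisfies
\begin{equation}\label{Ext}
-1\le w\le0,\qquad w=-1\text{ on }N,\qquad \Capa(\{w<-s\})\le s^{-n}\Capa(N)\ \text{ for }s>0.
\end{equation}
The last inequality follows from the comparison principle and the formula $\int_U(dd^cw)^n=\Capa(N)$.

\section{The support function}\label{SecSupp}

Let $T\in\cT(X)$ have positive volume. For a continuous real $(n-1,n-1)$-form $\sigma$, define
$$
h_T(\sigma)=\max_{T'\in\cK(T)}\int_X\sigma\wedge T'=\sup_{T'\in\cK^\circ(T)}\int_X\sigma\wedge T'.
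$$
The function $h_T$ is subadditive and positively homogeneous, and it is strictly positive on test forms.

\begin{Lemma}\label{HB}
Let $\cD$ be a weakly closed convex set of positive $(1,1)$-currents which is stable under addition of positive currents. Suppose that for every test form $\tau$ there is $Q\in\cD$ with $\int_X\tau\wedge Q\le h_T(\tau)$. Then $\cD\cap\cK(T)\ne\emptyset$.
\end{Lemma}

\begin{proof}
Suppose that the intersection is empty. Since $\cK(T)$ is compact and convex, the Hahn--Banach theorem gives a continuous real form $\tau$ with
$$
h_T(\tau)<\inf_{Q\in\cD}\int_X\tau\wedge Q.
$$
The infimum is finite and $\cD$ is stable under addition of positive currents, so $\tau\ge0$. Adding $\epsilon\omega^{n-1}$ to $\tau$ increases the left side by $\epsilon\int_XT\wedge\omega^{n-1}$ and does not decrease the right side. For small $\epsilon>0$ we get a test form which contradicts the hypothesis.
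\end{proof}

The constant in the next proposition depends only on $n$. This is the reason that the constant in Theorem \ref{C} does not depend on $X$ or on the currents.

\begin{Proposition}\label{Dom}
Suppose that $\vol(T)=1$ and that $\sigma$ is a test form with $h_T(\sigma)=1$. Then there is $K_0\in\cK(T)$ such that
$$
(K_0)_\ac^{n-1}\ge\frac{\sigma}{en}\quad\text{almost everywhere.}
$$
\end{Proposition}

\begin{proof}
Let $\gamma$ be a continuous strictly positive $(1,1)$-form and put $V=\int_X\gamma^n$. By Theorem \ref{Known} there is $T'\in\cK(T)$ with $\langle(T')^n\rangle=\gamma^n/V$. By Lemma \ref{AC} and (\ref{Alex}),
\begin{equation}\label{Lower}
h_T(\gamma^{n-1})\ge\int_X\gamma^{n-1}\wedge T'_\ac\ge V^{\frac{n-1}n}.
\end{equation}

Put $b=(1-\frac1n)^n$ and $c=\frac1n(1-\frac1n)^{n-1}$. Then $c\ge\frac1{en}$ and $(b+c)^{n/(n-1)}=b$. We check the hypothesis of Lemma \ref{HB} for $\cD(c\sigma)$, which is closed by Lemma \ref{Conv}. Let $\tau$ be a test form, scaled so that $h_T(\tau)=b$. Define $\gamma$ by $\gamma^{n-1}=\tau+c\sigma$. Then $\gamma\in\cD(c\sigma)$, and by (\ref{Lower}),
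$$
\int_X\tau\wedge\gamma\le\int_X\gamma^n\le h_T(\tau+c\sigma)^{\frac n{n-1}}\le(b+c)^{\frac n{n-1}}=h_T(\tau).
$$
Thus $\cK(T)$ meets $\cD(c\sigma)$.
\end{proof}

\section{A theorem on approximation}\label{SecApprox}

In this section we replace a current by a form with bounded coefficients. We smooth truncated potentials in coordinate balls. We then glue the smoothings back by taking maxima, in the manner of Richberg. The potentials need not be continuous, so we correct the smoothings by the extremal function of a set of small capacity.

\begin{Theorem}\label{Approx}
Let $T\in\cT(X)$ have positive volume, let $\sigma$ be a test form, let $K\in\cK(T)\cap\cD(\sigma)$, and let $0<\eta<1$. Then there are a positive $(1,1)$-form $A$ with bounded Borel coefficients and a Borel set $E\subset X$ with the following properties.
\begin{enumerate}
\item[1)] $A\le\widetilde T$ for a current $\widetilde T\in\cT(X)$ which has the same mixed volumes as $T+\eta\omega$.
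\item[2)] $\int_XA^n\ge\vol(T)-\eta$.
\item[3)] $\int_E\sigma\wedge A\ge\int_X\sigma\wedge\langle K\rangle-\eta$.
\item[4)] $A^{n-1}\ge(1-\eta)\sigma$ on $E$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{Known} we may assume that $T=\theta+dd^c\phi$ with $\phi=P[\phi]$. Write $K=\theta+dd^c\kappa$, so that $\kappa\le\phi+O(1)$. Put $I=\int_X\sigma\wedge\langle K\rangle$.

\smallskip
\emph{Step 1. Localization and truncation.}
The sets $O=\{\kappa>\phi-C+1\}$ increase to $\{\kappa>-\infty\}$ as $C\to\infty$. Fix $C$ with $\int_O\sigma\wedge K>I-\eta$, and put
$$
\psi=\max(\kappa,\phi-C),\qquad T_0=\theta+dd^c\psi.
$$
Then $T_0\in\cK^\circ(T)$, so $\vol(T_0)=\vol(T)$.

Cover $X$ by finitely many coordinate balls $U_\alpha$, such that the coordinates extend to a larger ball on which $\theta=dd^cg_\alpha$ with $g_\alpha$ smooth. Take a Borel partition of $X$ subordinate to this cover. By inner regularity, there are pairwise disjoint compact sets $L_\alpha\subset U_\alpha$ such that
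$$
\sum_\alpha\int_{L_\alpha}\langle T_0^n\rangle>\vol(T)-\eta,\qquad
\sum_\alpha\int_{L_\alpha\cap O}\sigma\wedge K>I-\eta.
$$
Choose pairwise disjoint compact neighborhoods $F_\alpha\subset U_\alpha$ of the $L_\alpha$. Choose smooth functions $0\le\chi_\alpha\le1$, supported in the interior $F_\alpha^\circ$ and equal to $1$ on an open neighborhood $V_\alpha$ of $L_\alpha$.

We make the same construction in each ball, and usually omit the index $\alpha$. For $k>0$, consider the psh functions
$$
p=g+\kappa,\qquad v=\max(g+\phi-C,-k),\qquad u=\max(p,v)=\max(g+\psi,-k)
$$
and the sets
$$
\Omega=V\cap\{u>1-k\},\qquad \Omega'=V\cap\{u>v+1\}=V\cap\{p>v+1\}.
$$
We have $\Omega'\subset\Omega$. By locality, $(dd^cu)^n=\langle T_0^n\rangle$ on $\Omega$ and $dd^cu=K$ on $\Omega'$. As $k\to\infty$, the set $\Omega$ increases to $V\cap\{\psi>-\infty\}$ and $\Omega'$ increases to $V\cap O$. We may therefore fix $k$ so that
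\begin{equation}\label{Mass}
\sum_\alpha\int_{\Omega_\alpha}(dd^cu_\alpha)^n>\vol(T)-\eta,\qquad
\sum_\alpha\int_{\Omega'_\alpha}\sigma\wedge dd^cu_\alpha>I-\eta.
\end{equation}

\smallskip
\emph{Step 2. Smoothing.}
For large $j$, let $p_j=p*\rho_j$ and $v_j=v*\rho_j$. Let $\xi$ be an even smooth probability density on $\mathbb R$ supported in $[-1,1]$, and form the regularized maximum
$$
u_j=\int_{\mathbb R}\max\Bigl(p_j,\,v_j+\frac sj\Bigr)\xi(s)\,ds.
$$
The $u_j$ are smooth and psh near $\overline U$, they decrease to $u$, and $u_j=p_j$ on $\{p_j>v_j+1/j\}$. Fix $b\ge1$ such that $0\le u+k\le u_j+k\le b$ on $U$ for all $j$. The measures
$$
\mu_j=(dd^cu_j)^n,\qquad \nu_j=\sigma\wedge dd^cu_j
$$
converge weakly on $U$ to $(dd^cu)^n$ and $\sigma\wedge dd^cu$. Both are bounded by a fixed multiple of $(dd^c(u_j+|z|^2))^n$. Hence there is a constant $C_0$, independent of $j$, such that
\begin{equation}\label{CapBound}
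\mu_j\le C_0\Capa,\qquad\nu_j\le C_0\Capa\qquad\text{on }U.
\end{equation}

Define
$$
G=4(u+k)-3+4b(\chi-1).
$$
Then $G>1$ on $\Omega$, while $G\le-1$ on the open set
$$
Z=\{u<\tfrac12-k\}\cup(U\setminus\supp\chi).
$$
Fix $0<\epsilon<1$ so small that $4b\epsilon\,dd^c\chi\ge-\eta\omega$.

\smallskip
\emph{Step 3. The form $A$.}
Let $\zeta>0$. By quasi-continuity there is an open set $N\Subset U$ with $\Capa(N)<\zeta$ such that the restrictions of $u$ and $v$ to $F\setminus N$ are continuous. By Dini's theorem, for large $j$,
\begin{equation}\label{Dini}
u_j\le u+\epsilon,\qquad v_j\le v+\tfrac12\qquad\text{on }F\setminus N.
\end{equation}
Let $w$ be the relative extremal function of $N$, and put $N'=\{w<-\epsilon/b\}$. By (\ref{Ext}), the open set $N'$ contains $N$, and $\Capa(N')\le(b/\epsilon)^n\zeta$.

The sets $\Omega\cup N'$ and $\Omega'\cup N'$ are open, because the restrictions of $u$ and $v$ to $V\setminus N'$ are continuous. Weak convergence and (\ref{CapBound}) give
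\begin{align*}
\liminf_{j\to\infty}\mu_j(\Omega\setminus N')&\ge\int_\Omega(dd^cu)^n-C_0(b/\epsilon)^n\zeta,\\
\liminf_{j\to\infty}\nu_j(\Omega'\setminus N')&\ge\int_{\Omega'}\sigma\wedge dd^cu-C_0(b/\epsilon)^n\zeta.
\end{align*}
Put
$$
A=\sum_\alpha\mathbf 1_{\Omega_\alpha\setminus N'_\alpha}\,dd^cu_{\alpha,j},\qquad
E=\bigcup_\alpha(\Omega'_\alpha\setminus N'_\alpha).
$$
The constants $C_0$, $b$ and $\epsilon$ were fixed before $\zeta$, and the inequalities (\ref{Mass}) are strict. Thus 2) and 3) hold if we first take $\zeta$ small and then take $j$ large.

At a point of $\Omega'\setminus N'$ we have $p_j\ge p>v+1\ge v_j+\frac12$. So $u_j=p_j$ near this point, and $A=K*\rho_j$ at this point. By Lemma \ref{Conv}, 4) holds for large $j$. We now fix $\zeta$ and $j$ so that 2), 3), 4) and (\ref{Dini}) hold.

\smallskip
\emph{Step 4. Gluing.}
We have $u_j+bw\le u+\epsilon$ on $F$. On $F\setminus N$ this follows from (\ref{Dini}). On $N$ it holds because $w=-1$ and $u_j-b\le -k\le u$. Hence the bounded function
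$$
W=\max(u,\ u_j+bw+\epsilon G)
$$
on $F^\circ$ is equal to $u$ on $Z\cap F^\circ$. In particular $W-u$ is supported in $\supp\chi$, and we extend it by zero to $X$. By the choice of $\epsilon$,
$$
\eta\omega+dd^c(u_j+bw+\epsilon G)\ge dd^cu_j\ge0.
$$
Thus $W$ is $\eta\omega$-psh. On $\Omega\setminus N'$ we have $bw+\epsilon G>0$, so the second function in the maximum is strictly larger than the first. Locality now gives
\begin{equation}\label{Glue}
\eta\omega+dd^cW\ge\mathbf 1_{\Omega\setminus N'}\,dd^cu_j\qquad\text{on }F^\circ.
\end{equation}

Define
$$
\widetilde T=T_0+\eta\omega+\sum_\alpha dd^c(W_\alpha-u_\alpha).
$$
This is a closed current with measure coefficients. We check that $\widetilde T\ge A$ on Borel sets which cover $X$. Outside the supports of the $\chi_\alpha$, and on each open set $F^\circ\cap\{u<\frac12-k\}$, we have $\widetilde T=T_0+\eta\omega$ and $A=0$. On $F^\circ\cap\{u>-k\}$ we have $T_0=dd^cu$ by locality. So on this set $\widetilde T=\eta\omega+dd^cW\ge A$, by (\ref{Glue}).

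Thus $\widetilde T\in\cT(X)$. It is cohomologous to $T+\eta\omega$, and its potential differs from $\psi$, hence from $\phi$, by a bounded function. Now 1) follows from 1) of Theorem \ref{Known}.
\end{proof}

\section{Bounds for the inradius}

\begin{Proposition}\label{Main}
Let $T_1,\ldots,T_n\in\cT(X)$ have volume $1$ and mixed volume $1+\delta$. Let $\sigma$ be a test form, let $0<m<2/n$, and let $K\in\cK(T_1)\cap\cD(\sigma/m)$. Then
$$
h_{T_2}(\sigma)\ge\Bigl(1-\frac{nm}2\Bigr)\int_X\sigma\wedge\langle K\rangle-(n-1)\delta.
$$
\end{Proposition}

\begin{proof}
Let $\eta>0$ be so small that $m'=m/(1-\eta)$ lies in $(0,2/n)$. Apply Theorem \ref{Approx} to $T_1$, $\sigma/m$, $K$ and $\eta$, obtaining $A$ and $E$. Put $V=\int_XA^n$. By Theorem \ref{Approx} and Lemma \ref{AC},
$$
1-\eta\le V\le\vol(T_1+\eta\omega).
$$
For $2\le i\le n$, Theorem \ref{Known} gives $T_i'\in\cK(T_i)$ with $\langle(T_i')^n\rangle=A^n/V$. Put $B_i=V^{1/n}(T_i')_\ac$. By Lemma \ref{AC}, $B_i^n\ge A^n$ almost everywhere. By the same lemma and 1) of Theorem \ref{Approx},
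$$
\int_XA\wedge B_2\wedge\cdots\wedge B_n\le V^{\frac{n-1}n}\bigl((T_1+\eta\omega)\cdot T_2\cdot\ldots\cdot T_n\bigr).
$$
We also have $\int_E\sigma\wedge B_2\le V^{1/n}h_{T_2}(\sigma)$.

Since $\mathbf 1_E\sigma\le m'A^{n-1}$, Lemma \ref{Point} applies almost everywhere, with $\mathbf 1_E\sigma$ and $m'$ in place of $\sigma$ and $m$. Integrating and using 3) of Theorem \ref{Approx}, we obtain
\begin{multline*}
(n-1)\Bigl(V^{\frac{n-1}n}\bigl((T_1+\eta\omega)\cdot T_2\cdot\ldots\cdot T_n\bigr)-V\Bigr)+V^{\frac1n}h_{T_2}(\sigma)\\
\ge\Bigl(1-\frac{nm'}2\Bigr)\Bigl(\int_X\sigma\wedge\langle K\rangle-m\eta\Bigr).
\end{multline*}
Let $\eta\to0$. By multilinearity $V\to1$ and the mixed volume tends to $1+\delta$, which gives the proposition.
\end{proof}

We can now prove Theorem \ref{C}.

\begin{Theorem}[Stability]\label{C2}
If $T_1,\ldots,T_n\in\cT(X)$ have volume $1$ and mixed volume $1+\delta$, then $r(T_j;T_i)\ge1-7\delta^{1/(n+1)}$ for all $i$ and $j$.
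\end{Theorem}

\begin{proof}
We have $\delta\ge0$ by (\ref{LC}). The case $i=j$ is trivial, so by symmetry we take $i=1$ and $j=2$. By Lemma \ref{NP} we may assume that $T_l=\langle T_l\rangle$ for all $l$. We may also assume that $t=1-7\delta^{1/(n+1)}$ is positive.

Let $\sigma$ be a test form with $h_{T_1}(\sigma)=1$, and let $K_0\in\cK(T_1)$ be given by Proposition \ref{Dom}. For $0<\epsilon<1$ and $T'\in\cK^\circ(T_1)$, put
$$
K=(1-\epsilon)T'+\epsilon K_0,\qquad m=\frac{2\epsilon}n,\qquad\lambda=\frac{2\epsilon^n}{en^2}.
$$
Then $K\in\cK(T_1)$, and $K_\ac^{n-1}\ge\epsilon^{n-1}\sigma/(en)=\lambda\sigma/m$ almost everywhere. By 3) of Lemma \ref{Body}, $\langle K\rangle\ge(1-\epsilon)T'$. Proposition \ref{Main}, applied to $\lambda\sigma$, gives
$$
h_{T_2}(\sigma)\ge(1-\epsilon)^2\int_X\sigma\wedge T'-\frac{(n-1)\delta}\lambda.
$$
Taking the supremum over $T'$, we get
\begin{equation}\label{Eps}
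h_{T_2}(\sigma)\ge1-2\epsilon-\frac{c_n\delta}{\epsilon^n},\qquad\text{where }c_n=\frac{en^2(n-1)}2.
\end{equation}
We have $c_n\le(7/3)^{n+1}$. This is checked directly for $n=2,3,4$, and $c_{n+1}/c_n\le25/12<7/3$ for $n\ge4$.

If $\delta>0$, take $\epsilon=\frac73\delta^{1/(n+1)}<\frac13$ in (\ref{Eps}). This gives $h_{T_2}(\sigma)\ge1-3\epsilon=t$. If $\delta=0$, the same bound follows by letting $\epsilon\to0$. By homogeneity,
$$
h_{T_2}(\tau)\ge t\,h_{T_1}(\tau)\ge\int_X\tau\wedge tT_1
$$
for every test form $\tau$. By Lemma \ref{HB}, with $\cD=\{Q\mid Q\ge tT_1\}$, some element of $\cK(T_2)$ dominates $tT_1$.
\end{proof}

On a surface we can choose the Monge--Amp\`ere measure so that nothing is lost.

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{NP} and homogeneity, we may assume that $T=\langle T\rangle$ and $S=\langle S\rangle$ have volume $1$. Put $D=(T\cdot S)\ge1$ and $t=D-\sqrt{D^2-1}$, so that $t^{-1}=D+\sqrt{D^2-1}$. We have $r(S;T)\le1\le R(S;T)$. By symmetry it suffices to prove that $r(S;T)\ge t$. The case $D=1$ is covered by Theorem \ref{C2}, so let $D>1$.

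Let $\sigma$ be a test form with $h_T(\sigma)=1$, and let $\lambda>0$. Form $K=(1-\epsilon)T'+\epsilon K_0$ as in the preceding proof. Theorem \ref{Approx}, applied to the test form $\epsilon\sigma/(2e)$, gives a form $A$. The measure $\mu=A^2+2\lambda\sigma\wedge A$ has bounded density, and its total mass $M$ satisfies
$$
M\ge1-\eta+2\lambda\Bigl((1-\epsilon)\int_X\sigma\wedge T'-\frac{2e\eta}\epsilon\Bigr).
$$
Choose $S'\in\cK(S)$ with $\langle(S')^2\rangle=\mu/M$. Since $(A+\lambda\sigma)^2\ge\mu$, Lemma \ref{AC} and (\ref{Alex}) give $(A+\lambda\sigma)\wedge S'_\ac\ge\mu/\sqrt M$. Integrating, and using 1) of Theorem \ref{Approx} and Lemma \ref{AC}, we get
$$
((T+\eta\omega)\cdot S)+\lambda h_S(\sigma)\ge\sqrt M.
$$
Let $\eta\to0$, then let $\epsilon\to0$, and take the supremum over $T'\in\cK^\circ(T)$. We obtain
$$
D+\lambda h_S(\sigma)\ge\sqrt{1+2\lambda}.
$$
Since $D=\frac12(t+t^{-1})$, the choice $\lambda=\frac12(t^{-2}-1)$ gives $h_S(\sigma)\ge t$. As before, Lemma \ref{HB} now shows that $r(S;T)\ge t$.
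\end{proof}

\section{Characterization of equality in the log-concavity inequality}

The following is Theorem \ref{A}, with the constant of proportionality made explicit.

\begin{Theorem}\label{A2}
Let $T_1,\ldots,T_n\in\cT(X)$ have positive volume. Equality holds in (\ref{LC}) if and only if the $T_i$ are pairwise homothetic. In that case, for all $i$ and $j$,
$$
\langle T_i\rangle\approx\Bigl(\frac{\vol(T_i)}{\vol(T_j)}\Bigr)^{\frac1n}\langle T_j\rangle.
$$
\end{Theorem}

\begin{proof}
Suppose that $\langle T_i\rangle\approx c_i\langle T_1\rangle$ for all $i$. By Lemma \ref{NP} and 2) of Theorem \ref{Known}, $\vol(T_i)=c_i^n\vol(T_1)$, and both sides of (\ref{LC}) are equal to $c_1\cdots c_n\vol(T_1)$.

Conversely, suppose that equality holds. We may assume that $T_i=\langle T_i\rangle$ and $\vol(T_i)=1$ for all $i$. Fix $i$ and $j$. By Theorem \ref{C2} with $\delta=0$, there are $T_j'\in\cK(T_j)$ and $T_i'\in\cK(T_i)$ with $T_j'\ge T_i$ and $T_i'\ge T_j$. The mass $\|Q\|=\int_XQ\wedge\omega^{n-1}$ of $Q\in\cT(X)$ depends only on its class, so
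$$
\|T_i\|\le\|T_j'\|=\|T_j\|\le\|T_i'\|=\|T_i\|.
$$
Thus the positive currents $T_j'-T_i$ and $T_i'-T_j$ are zero. Hence $T_i\in\cK(T_j)$ and $T_j\in\cK(T_i)$, and $T_i\approx T_j$ by Lemma \ref{Body}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\langle T\rangle\approx c\langle S\rangle$, then $s_i=c^is_0$ for all $i$. Since $\vol(T+S)=\sum_i\binom nis_i$, we see that 5) implies 1), 2), 3) and 4).

By (\ref{LC}),
\begin{equation}\label{si}
s_i\ge s_0^{\frac{n-i}n}s_n^{\frac in}>0\qquad\text{for }0\le i\le n.
\end{equation}
If 1) holds, the $s_i$ form a geometric progression, so 3) holds. If 2) holds, the product of the inequalities (\ref{si}) for $i$ and $n-i$ is an equality, so 3) holds. If 4) holds, the sum of the inequalities (\ref{si}) with weights $\binom ni$ is an equality, so again 3) holds. Finally, 3) implies 5) by Theorem \ref{A2}, applied to $i$ copies of $T$ and $n-i$ copies of $S$.
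\end{proof}

We deduce an analogue of Minkowski's theorem that a convex body is determined up to translation by its surface area measure.

\begin{Corollary}
Let $T,S\in\cT(X)$ have positive volume. Then $(T^{n-1}\cdot Q)=(S^{n-1}\cdot Q)$ for all $Q\in\cT(X)$ if and only if $\langle T\rangle\approx\langle S\rangle$.
\end{Corollary}

\begin{proof}
Suppose that these mixed volumes agree. Taking $Q=T$ and $Q=S$ gives $s_n=s_1$ and $s_{n-1}=s_0$. By (\ref{si}), the first equation implies $s_n\ge s_0$ and the second implies $s_0\ge s_n$. Thus $s_0=s_1=s_n$, and $\langle T\rangle\approx\langle S\rangle$ by Theorem \ref{A2}. The converse follows from Lemma \ref{NP} and Theorem \ref{Known}.
\end{proof}

\begin{Remark}\label{Zero}
If $\vol(T)=\vol(S)=0$, equality 4) of Theorem \ref{B} just says that $\vol(T+S)=0$. If $\vol(T)>0=\vol(S)$, it holds if and only if $\langle S\rangle=0$. This condition is sufficient by Lemma \ref{NP}. Conversely, equality forces $(T^{n-1}\cdot S)=0$. By \cite[Proposition 3.6]{DX}, since $\vol(T)>0$, there are $\epsilon>0$ and a current $K\ge\epsilon\omega$ in the class of $T$ which is more singular than $T$. Then
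$$
\epsilon^{n-1}\int_X\langle S\rangle\wedge\omega^{n-1}\le(K^{n-1}\cdot S)\le(T^{n-1}\cdot S)=0.
$$
\end{Remark}

\begin{Example}\label{Ex1}
Classes and Lelong numbers do not detect equality. On $X=\PP^1\times\PP^1$, let $\omega_1$ and $\omega_2$ be the pullbacks of a K\"ahler form of area $1$ by the two projections. Let $Z$ be the pullback, by the first projection, of a probability measure without atoms which is carried by a compact polar set. Put
$$
S=\omega_1+\omega_2,\qquad T=S+Z,\qquad T'=S+\omega_1.
$$
The currents $T$ and $T'$ are cohomologous. Their Lelong numbers vanish on $X$, and hence on every modification of $X$. Since $\langle T\rangle=S$, equality 4) of Theorem \ref{B} holds for $T$ and $S$. It fails for $T'$ and $S$, since $\vol(S)=2$, $\vol(T')=4$ and $\vol(T'+S)=12$.
\end{Example}

\begin{Example}\label{Ex2}
Let $\omega$ be the Fubini--Study form of volume $1$ on $\PP^n$. Let $Q$ be the pullback of the corresponding form on $\PP^{n-1}$ by the projection from a point. Then $Q=\langle Q\rangle$, $\vol(Q)=0$, and $(\omega^i\cdot Q^{n-i})=1$ for $i\ge1$. For $0<a<1$, the current
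$$
S=(1-a^n)^{-\frac1n}\bigl((1-a)\omega+aQ\bigr)
$$
has volume $1$, and $(\omega^{n-1}\cdot S)=1+\delta$ with $\delta\sim a^n/n$ as $a\to0$. If $S'\in\cK(S)$ and $S'\ge t\omega$, then
$$
t\le(S'\cdot Q^{n-1})\le(S\cdot Q^{n-1})=(1-a)(1+\delta).
$$
Thus $1-r(S;\omega)\ge a-\delta$, and Theorem \ref{C} cannot hold with an exponent larger than $\frac1n$, whatever the constant.
\end{Example}

\end{document}
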